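\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Fat}{\mathbf{F}_{\mathit{at}}}
\newcommand{\Fqf}{\mathbf{F}_{\mathit{qf}}}
\newcommand{\Ffin}{\mathbf{F}^{\mathit{fin}}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\fr}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\one}{\mathit{one}}
\newcommand{\ptr}{\mathit{ptr}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\ls}{\mathsf{s}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\lz}{\mathsf{z}}
\newcommand{\lu}{\mathsf{u}}
\newcommand{\ly}{\mathsf{y}}
\newcommand{\lE}{\mathsf{e}}
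\newcommand{\lr}{\mathsf{r}}
\newcommand{\vp}{\varphi}

\begin{document}
\sloppy

\title{Undecidability of second-order intuitionistic\\
propositional logic (System F) with one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that second-order intuitionistic propositional logic is
  undecidable in the language with implication, the universal
  quantifier, and a single variable. Equivalently, inhabitation in
  System~F is undecidable for closed types written with one type
  variable. The same holds for every extension of the logic that is
  sound for finite Kripke frames. If free variables are allowed, the
  quantifiers need not even be nested. The proof uses impredicativity,
  and has to: we show that the one-variable fragment is decidable when
  quantifiers may be instantiated only with quantifier-free formulas,
  or only with variables. We also show that both restricted systems are
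  undecidable with two variables. In particular, first-order
  intuitionistic logic with two individual variables and one monadic
  predicate letter is undecidable with implication and the universal
  quantifier as its only logical symbols.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Classical predicate logic is decidable with two individual
variables~\cite{Mortimer75} and undecidable with three
(see~\cite{BGG97}). The intuitionistic predicate logic $\mathbf{QInt}$
becomes undecidable sooner. Its one-variable fragment is
decidable~\cite{Bull66,Ono77}, but its two-variable fragment is
not~\cite{KKZ05}. Rybakov and Shkatov~\cite{RS19} have shown that two
variables and a single monadic predicate letter suffice, even for
positive formulas. Rybakov~\cite{Rybakov25} has since proved that, in
this language, theorems are recursively inseparable from formulas
refutable in finite frames. If only $\to$ and $\forall$ are available,
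one monadic letter is known to suffice when the supply of variables is
unlimited~\cite{PT21}.

A formula with a single monadic letter $P$ has a second reading, in
which $P(x)$ is a propositional variable and $\forall x$ ranges over
propositions. On this reading, a quantifier may be instantiated with
any formula. The result is second-order intuitionistic propositional
logic, whose theorems are the inhabited types of the polymorphic lambda
calculus, System~F. Its undecidability is due to L\"ob~\cite{Lob76};
related results were obtained by Gabbay~\cite{Gabbay74} and
Sobolev~\cite{Sobolev77}, and simpler proofs were given
in~\cite{Urzyczyn97,SU06,DR19}. These proofs use many variables, and we
know of no earlier attempt to find out how many are needed.

The first-order results suggest that at least two are. In a formula
with one variable, every quantified subformula is closed, so we cannot
write down a statement such as ``every object has a successor''.
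Moreover, the reduction of~\cite{SU06} still works if quantifiers are
instantiated only with variables~\cite{Protin21,PT21}, and under this
restriction the one-variable fragment is part of that of
$\mathbf{QInt}$.

In the present paper, we show that one variable is nevertheless enough
(Theorem~\ref{thr:main}). We also determine the exact threshold for the
two standard predicative restrictions of the logic
(Theorems~\ref{thr:two} and~\ref{thr:dec}). For the language with $\to$
and $\forall$, the outcome is as follows.
\begin{center}
  \begin{tabular}{l|ll}
    instantiation with & one variable & two variables \\ \hline
    variables (first-order logic) & decidable (known) & undecidable \\
    quantifier-free formulas & decidable & undecidable \\
    arbitrary formulas (System F) & undecidable & undecidable
  \end{tabular}
\end{center}
The top right entry removes $\wedge$, $\vee$, and $\exists$ from the
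theorems of~\cite{RS19,Rybakov25} on $\mathbf{QInt}$. The middle left
entry shows that no reduction which also works for predicative
instantiation could give the bottom left one.

Some of our tools are familiar. Representing the tuples of a relation
by worlds goes back to Kripke~\cite{Kripke62}. Variables playing the
role of falsehood are used in~\cite{SU06,RS19}. Replacing variables by
formulas that recognise small frames attached to a model is the method
of Halpern~\cite{Halpern95}, adapted to predicate logics
in~\cite{RS19}. The main new step is Lemma~\ref{lem:derivation}. There,
the missing successor axiom is replaced by an induction that
instantiates a fixed one-variable formula with formulas of
ever-increasing quantifier depth.

Section~\ref{sec:second} contains the main theorem.
Section~\ref{sec:predicative} deals with the first-order and
predicative systems. In section~\ref{sec:discussion}, we comment on the
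sharpness of the results and on what they leave open.

\section{Second-order logic}
\label{sec:second}

\subsection{Syntax and semantics}

Formulas are built from countably many propositional variables with
$\to$ and $\forall$; implication associates to the right. When counting
the variables of a formula, we count both free and bound ones, and a
variable may be quantified many times. For example,
$\forall p\,(((\forall p\,p)\to p)\to p)$ is a closed formula with one
variable. We never restrict the number of variables in derivations.

The logic $\F$ is given by the natural deduction rules for introducing
and eliminating $\to$ and $\forall$. The elimination rule for $\forall$
leads from $\forall p\,A$ to $A[B/p]$, where $B$, the \emph{instance},
is any formula. A formula is in $\F$ if, and only if, it is an
inhabited type of System~F. The other connectives and $\exists$ are
definable in $\F$, so the lower bounds for $\F$ carry over to the full
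language (see~\cite{SU06} for these facts). Allowing only
quantifier-free instances gives $\Fqf$, the first level of Leivant's
hierarchy~\cite{Leivant91}. Allowing only variables as instances gives
the atomic system $\Fat$ of~\cite{FF13}.

A \emph{frame} is a non-empty partially ordered set of worlds. We say
that $w$ \emph{sees} $v$ if $w\leqslant v$. A \emph{model} is a frame
with a valuation that assigns an upward closed set of worlds to every
variable. Truth is defined as follows:
\begin{itemize}
\item $w\models p$ if $w$ belongs to the value of $p$;
\item $w\models A\to B$ if every world seen by $w$ that satisfies $A$
  satisfies $B$;
\item $w\models\forall p\,A$ if $w\models A$ whichever upward closed
  set is taken as the value of $p$.
\end{itemize}
Truth is inherited upwards, and $\F$ is sound for this semantics. Let
$\Ffin$ be the set of formulas true at all worlds of all finite models.
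Then
\[
  \Fat\subseteq\Fqf\subseteq\F\subseteq\Ffin .
\]

\subsection{Levels}

Fix a finite set of \emph{levels}, numbered bijectively by
$1,\ldots,m$, and write $|t|$ for the number of level $t$. For every
level $t$, take a variable $c_t$ and put
\[
  \neg_t(A_1,\ldots,A_k)=A_1\to\cdots\to A_k\to c_t,
  \qquad \Box_t A=\neg_t\neg_t A .
\]
We shall use two simple facts about derivability.
\begin{itemize}
\item[(N1)] If $A$ has the form $\neg_t(A_1,\ldots,A_k)$ or
  $\forall q\,\neg_t(A_1,\ldots,A_k)$, where $q\ne c_t$, then
  $\Box_tA\vdash A$.
\item[(N2)] If $\Theta,A\vdash c_t$ and $\Theta,\neg_tA\vdash c_t$,
  then $\Theta\vdash c_t$.
\end{itemize}
For (N1), assume $A_1,\ldots,A_k$; then $\neg_tA$ follows, and
$\Box_tA$ gives $c_t$. For (N2), the first derivation proves the extra
assumption of the second.

The variables $c_t$ will eventually be replaced by closed formulas with
the single variable $p$. Let
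\[
  \begin{array}{lcl}
    \delta_0 &=& \forall p\,p; \\
    \delta_{n+1} &=& \forall p\,(((p\to\delta_n)\to p)\to p);\\
    \gamma_t &=& \delta_{|t|+1}\to\forall p\,
      ((\neg p\to\delta_{|t|})\to(\neg\neg p\to\delta_{|t|})\to\delta_{|t|}),
  \end{array}
\]
where $\neg A$ stands for $A\to\delta_0$. The $\delta_n$ are quantified
versions of the usual formulas bounding the height of a frame.

A frame is \emph{levelled} if each of its worlds has been assigned a
level so that, whenever $w<v$, the level of $v$ has a smaller number
than the level of $w$. Worlds of level $t$ are called $t$-worlds.

\begin{lemma}
  \label{lem:levels}
  Every levelled frame $\fr$ can be extended to a frame $\fr^+$ by
  finitely many worlds, which have no level and see no world of $\fr$,
  so that, for every level $t$ and every world $w$ of $\fr^+$,
  \[
    w\not\models\gamma_t ~\Longleftrightarrow~
    w \mbox{ sees a $t$-world.}
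  \]
\end{lemma}

\begin{proof}
  Add a chain $k_m<\cdots<k_1$ and one more maximal world $k_\ast$. Let
  every $t$-world see $k_\ast$ and $k_1,\ldots,k_{|t|}$. The result is
  a partial order. Let the height of a world be the greatest number of
  worlds in a chain starting from it. Then $k_j$ has height $j$ and, by
  induction on $|t|$, every $t$-world has height $|t|+1$. The worlds of
  $\fr$ see two maximal worlds, while the new worlds see one.

  We first show that $\delta_n$ is true exactly at the worlds of height
  at most $n$. For $n=0$, give $p$ the empty value. If
  $w\not\models\delta_{n+1}$, then, for some value of $p$, a world
  $v\geqslant w$ satisfies $(p\to\delta_n)\to p$ and refutes $p$. Hence
  $v$ sees a world that satisfies $p$ and refutes $\delta_n$. That
  world differs from $v$, so $w$ has height at least $n+2$. Conversely,
  if $w$ has height at least $n+2$, let $p$ be true exactly at the
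  worlds strictly above $w$. Then $w$ refutes $p\to\delta_n$, so it
  satisfies $(p\to\delta_n)\to p$ and refutes $p$.

  Now let $w\not\models\gamma_t$. Then, for some value of $p$, a world
  $v\geqslant w$ satisfies $\delta_{|t|+1}$,
  $\neg p\to\delta_{|t|}$, and $\neg\neg p\to\delta_{|t|}$, and refutes
  $\delta_{|t|}$. So $v$ has height $|t|+1$ and refutes both $\neg p$
  and $\neg\neg p$. It therefore sees a maximal world satisfying $p$
  and a maximal world refuting $p$. Thus $v$ is a $t$-world.

  Conversely, let $v$ be a $t$-world, and let $p$ be true only at
  $k_\ast$. Then $v$ satisfies $\delta_{|t|+1}$ and refutes $\neg p$,
  $\neg\neg p$, and $\delta_{|t|}$, while all worlds strictly above $v$
  satisfy $\delta_{|t|}$. Hence $\gamma_t$ is false at $v$ and at every
  world that sees $v$.
\end{proof}

Consider a model on $\fr^+$ in which each $c_t$ is true exactly where
$\gamma_t$ is. Since truth is inherited upwards,
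Lemma~\ref{lem:levels} gives
\begin{equation}
  \label{eq:neg}
  w\models\neg_t(A_1,\ldots,A_k) ~\Longleftrightarrow~
  \mbox{no $t$-world seen by $w$ satisfies all of $A_1,\ldots,A_k$.}
\end{equation}
A $t$-world sees no other $t$-world. Hence $\neg_t$ is classical
negation at $t$-worlds, and
\begin{equation}
  \label{eq:box}
  w\models\Box_tA ~\Longleftrightarrow~
  \mbox{every $t$-world seen by $w$ satisfies $A$.}
\end{equation}

\subsection{Encoding of tilings}
\label{sec:tilings}

Let $\T$ be a finite non-empty set of tile types, each $\tau\in\T$
having colours $\mathit{left}(\tau)$, $\mathit{right}(\tau)$,
$\mathit{up}(\tau)$, and $\mathit{down}(\tau)$. A \emph{tiling} is a
function $f\colon\nat\times\nat\to\T$ with
$\mathit{right}(f(a,b))=\mathit{left}(f(a+1,b))$ and
$\mathit{up}(f(a,b))=\mathit{down}(f(a,b+1))$, for all $a$ and $b$. It
is \emph{periodic} if, for some $M>0$, we always have
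$f(a+M,b)=f(a,b)=f(a,b+M)$. By K\"onig's lemma, if $\T$ has no tiling,
then it cannot tile some finite square. We rely on two known results.
The set of those $\T$ that have no tiling is
$\Sigma^0_1$-complete~\cite{Berger66}. No decidable set contains every
$\T$ that has no tiling and excludes every $\T$ that has a periodic
one~\cite{GK72}; see also~\cite[Section~3.1]{BGG97}.

We use even numbers for columns and odd numbers for rows. The
\emph{sort} of a number is its residue modulo $4$, and subscripts
denoting sorts are always read modulo $4$. We take the following binary
relation symbols, each with a pair of distinct sorts for its arguments:
\begin{itemize}
\item $S_i$, of sorts $(i,i+1)$, and $J_i$, of sorts $(i,i+2)$, for
  every sort $i$;
\item $T^\tau_{i,j}$, of sorts $(i,j)$, for $\tau\in\T$, even $i$, and
  odd $j$.
\end{itemize}
They stand for adding one, adding two, and placing the tile $\tau$. The
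following sets of literals are called \emph{forbidden}; in (F2)--(F4),
$i$ is even and $j$ is odd:
\begin{itemize}
\item[(F1)] $\{S_i,\ S_{i+1},\ \mbox{not-}J_i\}$, for every $i$;
\item[(F2)] $\{\mbox{not-}T^\tau_{i,j}:\tau\in\T\}$;
\item[(F3)] $\{J_i,\ T^\tau_{i,j},\ T^{\tau'}_{i+2,j}\}$, where
  $\mathit{right}(\tau)\ne\mathit{left}(\tau')$;
\item[(F4)] $\{J_j,\ T^\tau_{i,j},\ T^{\tau'}_{i,j+2}\}$, where
  $\mathit{up}(\tau)\ne\mathit{down}(\tau')$.
\end{itemize}
Given an interpretation of the symbols, a tuple $(n_0,n_1,n_2,n_3)$,
with $n_i$ of sort $i$, \emph{realises} a forbidden set if it makes all
of its literals true, a symbol of sorts $(i,j)$ being applied to
$(n_i,n_j)$. Thus each forbidden set speaks of at most one number of
each sort.

The levels, listed in increasing order of their numbers, are
\[
  \ls_0,\ldots,\ls_3;\quad \mbox{the relation symbols};\quad
  \ld_0,\ldots,\ld_3;\quad \lz;\quad \lu;\quad
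  \ly_0,\ldots,\ly_3;\quad \lE_0,\ldots,\lE_3;\quad \lr .
\]
We write $c_i$, $\neg_i$, and $\Box_i$ for $c_{\ls_i}$, $\neg_{\ls_i}$,
and $\Box_{\ls_i}$. For every sort $i$ and every symbol $R$ of sorts
$(i,j)$, define
\[
  \begin{array}{lcl}
    \overline{R}(A,B) &=& \neg_R(\Box_iA,\ \Box_jB);\\
    R(A,B) &=& \neg_\lz\overline{R}(A,B);\\
    \one_i(A) &=& \neg_\lz\neg_\lz(\neg_{\ld_i}\Box_iA,\ \neg_\lz\neg_iA);\\
    \ptr_i(A) &=& \Box_\lu\Box_iA.
  \end{array}
\]
For a forbidden set $\kappa$, let $\kappa[A_0,A_1,A_2,A_3]$ be the
formula $\neg_\lz(\ldots)$ whose list of arguments consists of
\begin{itemize}
\item $\one_i(A_i)$, for each sort $i$ of an argument of a symbol in
  $\kappa$;
\item $R(A_i,A_j)$, for each literal $R\in\kappa$ of sorts $(i,j)$;
\item $\overline{R}(A_i,A_j)$, for each literal
  $\mbox{not-}R\in\kappa$ of sorts $(i,j)$.
\end{itemize}

Let $q_0,q_1,\ldots$ be new variables. Call a tuple $(n_0,n_1,n_2,n_3)$
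\emph{close} if $n_i$ has sort $i$ and $|n_0-n_2|=|n_1-n_3|=2$. Let
$\Theta_N$ consist of the formulas $\one_n(q_n)$, for $n\leqslant N$;
$S_n(q_n,q_{n+1})$, for $n<N$; and
$\kappa[q_{n_0},q_{n_1},q_{n_2},q_{n_3}]$, for every forbidden $\kappa$
and every close tuple of numbers not exceeding $N$.

\begin{lemma}
  \label{lem:ground}
  If $\T$ has no tiling, then, for some $N$, the formula $c_\lz$ is
  derivable from $\Theta_N$ by the rules for $\to$ alone.
\end{lemma}

\begin{proof}
  Take $k\geqslant2$ such that the $k\times k$ square cannot be tiled,
  and let $N=2k-1$. Suppose that, for every symbol $R$ and all
  $n,l\leqslant N$ of the appropriate sorts, one of the formulas
  $R(q_n,q_l)$ and $\overline{R}(q_n,q_l)$ has been selected. By (N2),
  it suffices to derive $c_\lz$ from $\Theta_N$ together with an
  arbitrary selection of this kind. Say that $R$ holds of $(n,l)$ if
  $R(q_n,q_l)$ is selected.

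  If some $\overline{S_n}(q_n,q_{n+1})$ is selected, we get $c_\lz$ at
  once. So assume that $S_n$ holds of $(n,n+1)$ for all $n<N$. If a
  close tuple realises a forbidden set, the corresponding member of
  $\Theta_N$ yields $c_\lz$. Suppose that none does. As
  $N\geqslant3$, each number $n\leqslant N$ has $n-2$ or $n+2$ in
  $\{0,\ldots,N\}$, so the numbers considered below can always be
  completed to a close tuple. By (F1), $J_n$ holds of $(n,n+2)$
  whenever $n+2\leqslant N$. By (F2), for all $a,b<k$ we can choose a
  tile $\tau$ such that $T^\tau_{2a,2b+1}$ holds of $(2a,2b+1)$. By
  (F3) and (F4), these tiles cover the $k\times k$ square correctly, a
  contradiction.
\end{proof}

We next associate a model with a tiling $f$. Let $I=\nat$ or, if $f$ is
periodic, let $I=\Z_{2M}$, where $M$ is an even period of $f$. In both
cases, sorts are well defined on $I$. Call the elements of $I$
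\emph{individuals}. Interpret $S_i$ by the pairs $(n,n+1)$ and $J_i$ by
the pairs $(n,n+2)$, with $n$ of sort $i$. Interpret $T^\tau_{i,j}$ by
the pairs $(2a,2b+1)$ of sorts $(i,j)$ such that $f(a,b)=\tau$. Then no
forbidden set is realised.

The levelled frame $\fr_f$ has the worlds listed below. Its order is
the reflexive and transitive closure of the relation given in the last
column.
\begin{center}
  \begin{tabular}{l|l|l}
    world & level & sees \\ \hline
    each individual $n$ & $\ls_n$ & \\
    one for each symbol $R$ and pair $(n,l)$ in $R$ & $R$ & $n$, $l$\\
    one for each two distinct $n$, $l$ of sort $i$ & $\ld_i$ & $n$, $l$\\
    $z$ & $\lz$ & all worlds listed so far\\
    $u_n$, for $n\in I$ & $\lu$ & $n$, $n+1$\\
    $y_n$, for $n\in I$ & $\ly_n$ & $u_n$, $z$\\
    $e_n$, for $n\in I$ & $\lE_n$ & $y_n$, $y_{n+1}$\\
    $r$ & $\lr$ & all worlds
  \end{tabular}
\end{center}
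Let $\M_f$ be a model on $\fr_f^+$ in which each $c_t$ is true exactly
where $\gamma_t$ is. If $f$ is periodic, then $\M_f$ is finite. An
individual sees no other individual, so every set of individuals is the
set of individuals belonging to some upward closed set.

\begin{lemma}
  \label{lem:truth}
  In $\M_f$, for all values of the variables other than the $c_t$, the
  following hold.
  \begin{enumerate}
  \item[\rm(a)] $z\models R(A,B)$ if, and only if, $n\models A$ and
    $l\models B$ for some pair $(n,l)$ in $R$; and
    $z\models\overline{R}(A,B)$ if, and only if, there is no such pair.
  \item[\rm(b)] A world that sees $z$ satisfies $\one_i(A)$ if, and
    only if, exactly one individual of sort $i$ satisfies $A$.
  \item[\rm(c)] $y_n\models\ptr_n(A)$ if, and only if, $n\models A$.
    Each of $y_n$ and $e_n$ satisfies $\ptr_{n+1}(A)$ if, and only if,
    $n+1\models A$.
  \item[\rm(d)] If $\kappa$ is forbidden, then
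    $\kappa[A_0,A_1,A_2,A_3]$ is true at every world.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use (\ref{eq:neg}) and (\ref{eq:box}). For (a), the $R$-world of a
  pair $(n,l)$ of sorts $(i,j)$ satisfies $\Box_iA$ and $\Box_jB$ just
  in case $n\models A$ and $l\models B$.

  For (b), $\one_i(A)$ is true at the given world just in case $z$
  satisfies both $\neg_{\ld_i}\Box_iA$ and $\neg_\lz\neg_iA$. The first
  formula says that at most one individual of sort $i$ satisfies $A$,
  and the second that at least one does.

  For (c), the only $\lu$-world seen by $y_n$ is $u_n$, and those seen
  by $e_n$ are $u_n$ and $u_{n+1}$. These see only the individuals $n$,
  $n+1$, and $n+2$, which have distinct sorts.

  For (d), if $z$ satisfied all arguments of $\kappa[A_0,A_1,A_2,A_3]$,
  then, by (a) and (b), the individuals singled out by the formulas
  $\one_i(A_i)$ would realise $\kappa$.
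\end{proof}

\subsection{Undecidability with one variable}
\label{sec:main}

Let $\Gamma_\T$ consist of the following formulas, for all sorts $i$
and $j$ with $i\ne j$ and all forbidden sets $\kappa$:
\begin{align}
  &\neg_\lr\forall p\,\neg_{\ly_0}(\ptr_0(p),\ \one_0(p)); \tag{A1}\\
  &\forall p\,\neg_\lr(\neg_{\lE_i}\neg_{\ly_i}p,\ \neg_\lr\Box_{\ly_i}p); \tag{A2}\\
  &\neg_{\lE_i}\forall p\,\neg_{\lE_i}(\ptr_{i+1}(p),\ \one_{i+1}(p)); \tag{A3}\\
  &\forall p\,\neg_{\lE_i}(\neg_{\lE_i}\Box_\lz p,\ \neg_{\lE_i}\neg_\lz p); \tag{A4}\\
  &\forall p\,\neg_{\ly_i}(\ptr_i(p),\ \ptr_{i+1}(p),\ \neg_\lz S_i(p,p)); \tag{A5}\\
  &\forall p\,\kappa[p,p,p,p]; \tag{A6}\\
  &c_{\ly_i}\to c_{\lE_i},\qquad c_{\ly_{i+1}}\to c_{\lE_i},\qquad
    c_\lz\to c_{\ly_i}; \tag{A7}\\
  &\Box_ic_j. \tag{A8}
\end{align}
Let $\Phi_\T$ be the implication whose antecedents are the members of
$\Gamma_\T$ and whose consequent is $c_\lr$. Its only bound variable is
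$p$, and none of its quantifiers is in the scope of another. Let
$\Phi^\ast_\T$ be obtained from $\Phi_\T$ by substituting $\gamma_t$
for every $c_t$. Then $\Phi^\ast_\T$ is a closed formula with one
variable.

\begin{lemma}
  \label{lem:refutation}
  If $f$ is a tiling by $\T$, then $\Phi_\T$ and $\Phi^\ast_\T$ are
  false at the world $r$ of $\M_f$.
\end{lemma}

\begin{proof}
  The two formulas have the same truth values in $\M_f$, and $c_\lr$ is
  false at $r$. So it suffices to show that the members of $\Gamma_\T$
  are true everywhere. Each of them has the form $\neg_t(\ldots)$ or
  $\forall p\,\neg_t(\ldots)$. By (\ref{eq:neg}), we need to check
  that, at every $t$-world and for every value of $p$, one of the
  arguments is false. We use Lemma~\ref{lem:truth} throughout.

  (A1) Let $0$ be the only individual satisfying $p$. Then $y_0$
  satisfies $\ptr_0(p)$ and $\one_0(p)$. Hence the quantified formula
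  is false at $r$.

  (A2) If $r\models\neg_{\lE_i}\neg_{\ly_i}p$, then every $e_n$ with
  $n$ of sort $i$ sees a $\ly_i$-world satisfying $p$. That world can
  only be $y_n$. Hence $r\models\Box_{\ly_i}p$, and the second argument
  is false at $r$.

  (A3) At $e_n$, take a value of $p$ whose only individual is $n+1$.
  Then $e_n$ satisfies $\ptr_{n+1}(p)$ and $\one_{n+1}(p)$, so the
  quantified formula is false at $e_n$.

  (A4) Since $z$ is the only $\lz$-world, $e_n$ satisfies $\Box_\lz p$
  or $\neg_\lz p$.

  (A5) If $y_n$ satisfies the first two arguments, then $n$ and $n+1$
  satisfy $p$. Hence $z\models S_n(p,p)$, and $y_n$ refutes the third
  argument.

  (A6) is Lemma~\ref{lem:truth}(d). (A7) holds because $e_n$ sees $y_n$
  and $y_{n+1}$, and $y_n$ sees $z$. (A8) holds because an individual
  sees no individual of another sort.
\end{proof}

We turn to derivations. The next lemma lets one quantifier do the work
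of four, one for each sort.

\begin{lemma}
  \label{lem:packing}
  Let $B(p_0,p_1,p_2,p_3)$ be a quantifier-free formula, not containing
  $p$, in which each $p_i$ occurs only within subformulas $\neg_ip_i$.
  Then, for all formulas $A_0,\ldots,A_3$, the formula
  $B(A_0,A_1,A_2,A_3)$ is derivable in $\F$ from
  $\forall p\,B(p,p,p,p)$ and the formulas {\rm(A8)}.
\end{lemma}

\begin{proof}
  Let $A$ be the conjunction of $\Box_0A_0,\ldots,\Box_3A_3$, that is,
  \[
    A=\forall q\,((\Box_0A_0\to\cdots\to\Box_3A_3\to q)\to q),
  \]
  with $q$ new. We obtain $B(A,A,A,A)$ by instantiation. By replacement
  of equivalents, it remains to show that $\neg_iA$ and $\neg_iA_i$ are
  equivalent under (A8).

  From $\neg_iA_i$ and $A$, we get $c_i$, since $A$ implies
  $\Box_iA_i$. Conversely, assume $\neg_iA$ and $A_i$; we need $c_i$.
  Since $\Box_ic_j$ is $(c_j\to c_i)\to c_i$, we may also assume $c_j$,
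  for each $j\ne i$. Now $\Box_jA_j$ follows from $c_j$, for $j\ne i$,
  and $\Box_iA_i$ follows from $A_i$. This gives $A$, and hence $c_i$.
\end{proof}

By the definitions in section~\ref{sec:tilings},
Lemma~\ref{lem:packing} applies to (A5) and (A6). So $\Gamma_\T$ yields
every formula $\kappa[A_0,A_1,A_2,A_3]$ and every formula
\begin{equation}
  \label{eq:step}
  \neg_{\ly_i}(\ptr_i(A),\ \ptr_{i+1}(B),\ \neg_\lz S_i(A,B)).
\end{equation}

To apply Lemma~\ref{lem:ground}, we need propositions $q_0,\ldots,q_N$
naming successive individuals. The formula (A3) supplies a name for one
individual, but only to a part of the derivation whose goal is
$c_{\lE_i}$, and this name is lost when that part ends. However, the
\emph{statement that a chain of names exists} has none of the $q_n$
free. It can be carried out of that part of the derivation and
substituted for $p$ in (A2), which starts the next step. Accordingly,
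we define
\[
  \begin{array}{lcl}
    \chi_0 &=& \one_0(q_0);\\
    \chi_{n+1} &=& \neg_\lz\forall q_n\,
      \neg_\lz(\chi_n,\ S_n(q_n,q_{n+1}),\ \one_{n+1}(q_{n+1}));\\
    \lambda_n &=& \forall q_n\,\neg_{\ly_n}(\ptr_n(q_n),\ \chi_n).
  \end{array}
\]
Apart from the $c_t$, the only free variable of $\chi_n$ is $q_n$, and
$\lambda_n$ has none. Informally, $\chi_n$ says that $q_n$ ends a chain
of $n$ steps, and $\lambda_n$ says that no $\ly_n$-world points to the
end of such a chain. These formulas occur only in the derivation, not
in $\Phi_\T$.

\begin{lemma}
  \label{lem:derivation}
  If $\T$ has no tiling, then $\Phi_\T$ and $\Phi^\ast_\T$ belong to
  $\F$.
\end{lemma}

\begin{proof}
  As $\F$ is closed under substitution, it suffices to show that
  $\Gamma_\T\vdash c_\lr$. Let $N$ be as in Lemma~\ref{lem:ground}.

  \medskip\noindent\emph{Step 1: $\Gamma_\T\vdash\lambda_N$.} For
  $n\leqslant N$, let
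  \[
    H_n=\{\one_l(q_l):n<l\leqslant N\}\cup
        \{S_l(q_l,q_{l+1}):n\leqslant l<N\}.
  \]
  We show by induction on $n$ that $\Gamma_\T,H_n,\chi_n\vdash c_\lz$.
  For $n=0$, these assumptions yield all of $\Theta_N$, by (A6) and
  Lemma~\ref{lem:packing}; so Lemma~\ref{lem:ground} applies. Suppose
  the claim holds for some $n<N$. The set $H_n$ is $H_{n+1}$ together
  with $S_n(q_n,q_{n+1})$ and $\one_{n+1}(q_{n+1})$, and $q_n$ is not
  free in $\Gamma_\T$ or $H_{n+1}$. Therefore
  \[
    \Gamma_\T,H_{n+1}\vdash
    \forall q_n\,\neg_\lz(\chi_n,\ S_n(q_n,q_{n+1}),\ \one_{n+1}(q_{n+1})),
  \]
  and $\chi_{n+1}$ turns this formula into $c_\lz$.

  Since $H_N$ is empty, we have $\Gamma_\T,\chi_N\vdash c_\lz$. By
  (A7), $\Gamma_\T,\chi_N\vdash c_{\ly_N}$, and $\lambda_N$ follows.

  \medskip\noindent\emph{Step 2:
    $\Gamma_\T,\lambda_{n+1}\vdash\neg_{\lE_n}\neg_{\ly_n}\lambda_n$,
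    for every $n$.} Assume $\lambda_{n+1}$ and
  $\neg_{\ly_n}\lambda_n$; we need $c_{\lE_n}$. The variable $q_{n+1}$
  is not free in the assumptions. So, by (A3), we may also assume
  \[
    \ptr_{n+1}(q_{n+1}) \quad\mbox{and}\quad \one_{n+1}(q_{n+1}).
  \]
  Instantiate (A4) with $\chi_{n+1}$. It then suffices to derive
  $c_{\lE_n}$ from each of the additional assumptions
  $\Box_\lz\chi_{n+1}$ and $\neg_\lz\chi_{n+1}$.

  Assume $\Box_\lz\chi_{n+1}$. By (N1), we get $\chi_{n+1}$. Then
  $\lambda_{n+1}$, instantiated with $q_{n+1}$, gives $c_{\ly_{n+1}}$,
  and (A7) gives $c_{\lE_n}$.

  Assume $\neg_\lz\chi_{n+1}$ instead. We derive $\lambda_n$. The
  variable $q_n$ is not free in the current assumptions, so we assume
  $\ptr_n(q_n)$ and $\chi_n$, and aim at $c_{\ly_n}$. From
  $S_n(q_n,q_{n+1})$, together with $\chi_n$ and
  $\one_{n+1}(q_{n+1})$, we would get $\chi_{n+1}$, and hence $c_\lz$.
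  Thus we have $\neg_\lz S_n(q_n,q_{n+1})$. Now (\ref{eq:step}), with
  $A=q_n$ and $B=q_{n+1}$, gives $c_{\ly_n}$. This proves $\lambda_n$.
  The assumption $\neg_{\ly_n}\lambda_n$ then gives $c_{\ly_n}$, and
  (A7) gives $c_{\lE_n}$.

  \medskip\noindent\emph{Step 3: $\Gamma_\T\vdash\neg_\lr\lambda_n$,
    for every $n$.} For $n=0$, this is (A1). Suppose that
  $\Gamma_\T\vdash\neg_\lr\lambda_n$. By (N1),
  $\Gamma_\T\vdash\neg_\lr\Box_{\ly_n}\lambda_n$. Assume
  $\lambda_{n+1}$. By Step~2, we get
  $\neg_{\lE_n}\neg_{\ly_n}\lambda_n$. So (A2), instantiated with
  $\lambda_n$, gives $c_\lr$. Hence
  $\Gamma_\T\vdash\neg_\lr\lambda_{n+1}$.

  \medskip\noindent Steps 1 and 3 together give
  $\Gamma_\T\vdash c_\lr$.
\end{proof}

This brings us to the main theorem.

\begin{theorem}
  \label{thr:main}
  Let $L$ be a set of formulas such that
  $\F\subseteq L\subseteq\Ffin$. Then membership in $L$ is undecidable
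  for each of the following classes:
  \begin{enumerate}
  \item[\rm(a)] closed formulas with a single variable;
  \item[\rm(b)] formulas with a single bound variable in which no
    quantifier is in the scope of another.
  \end{enumerate}
  For $L=\F$, both problems are $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
  The formulas $\Phi^\ast_\T$ and $\Phi_\T$ are computable from $\T$
  and belong to the classes (a) and (b), respectively. If $\T$ has no
  tiling, then both are in $L$, by Lemma~\ref{lem:derivation}. If $\T$
  has a periodic tiling, then neither is in $L$, by
  Lemma~\ref{lem:refutation}. A decision procedure for either class
  would thus contradict~\cite{GK72}. By the same lemmas and soundness,
  each of the two formulas is in $\F$ if, and only if, $\T$ has no
  tiling. As $\F$ is recursively enumerable, the last claim follows
  from~\cite{Berger66}.
\end{proof}

\begin{corollary}
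  Inhabitation in System F is undecidable for closed types with one
  type variable.
\end{corollary}

The upward closed sets of a frame form a topology, and hence a complete
Heyting algebra. So we also have the following.

\begin{corollary}
  The second-order propositional logics of all Kripke frames, of all
  finite Kripke frames, of all topological spaces, and of all complete
  Heyting algebras are undecidable in the language with $\to$,
  $\forall$, and a single variable.
\end{corollary}

\begin{remark}
  Every quantified subformula of $\Phi_\T$ has the form
  $\forall p\,\neg_t(A_1,\ldots,A_k)$, which is equivalent in $\F$ to
  $\neg_t\exists p\,\neg_t\neg_t(A_1,\ldots,A_k)$. Hence
  Theorem~\ref{thr:main}(b) also holds with $\exists$ in place of
  $\forall$. This sharpens the undecidability of the
  $(\to,\exists)$-fragment, proved in~\cite{FSUZ24}.
\end{remark}

\section{First-order and predicative logics}
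\label{sec:predicative}

We now restrict instantiation. Associate an individual variable $x_p$
with every propositional variable $p$, and replace each atomic
occurrence of $p$ by $P(x_p)$ and each $\forall p$ by $\forall x_p$. As
observed in~\cite{PT21}, this identifies $\Fat$ with the fragment of
$\mathbf{QInt}$ that has $\to$, $\forall$, and one monadic letter.

\subsection{Undecidability with two variables}

With a second variable, the existence of successors can be stated
directly. On the other hand, Lemma~\ref{lem:packing} is no longer
available. We make up for this by requiring the name of a successor to
agree with the previous name on the other three sorts.

Let $E_i(p,q)$ be the list of the formulas $\neg_jp\to\neg_jq$ and
$\neg_jq\to\neg_jp$, for all sorts $j\ne i$. Let $\Gamma'_\T$ consist
of the following formulas, for all sorts $i$ and forbidden sets
$\kappa$:
\begin{align}
  &\neg_\lz\forall p\,\neg_\lz\one_0(p); \tag{B1}\\
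  &\forall p\,\neg_\lz\big(\one_i(p),\
    \forall q\,\neg_\lz(\one_{i+1}(q),\ S_i(p,q),\ E_{i+1}(p,q))\big); \tag{B2}\\
  &\forall p\,\forall q\,\kappa[p,q,p,q]. \tag{B3}
\end{align}
Let $\Psi_\T$ be the implication with antecedents $\Gamma'_\T$ and
consequent $c_\lz$. Let $\Psi^\ast_\T$ be obtained from it by
substituting $\gamma_t$ for every $c_t$. This is a closed formula with
two variables.

\begin{lemma}
  \label{lem:two}
  If $f$ is a tiling by $\T$, then $\Psi^\ast_\T$ is false at the world
  $z$ of $\M_f$. If $\T$ has no tiling, then $\Psi^\ast_\T\in\Fat$.
\end{lemma}

\begin{proof}
  Let $f$ be a tiling. By Lemma~\ref{lem:truth}, (B1) and (B3) are true
  in $\M_f$. For (B2), suppose that $n$ is the only individual of sort
  $i$ satisfying $p$. Choose a value of $q$ that contains $n+1$,
  contains no other individual of sort $i+1$, and agrees with $p$ on
  the individuals of the other sorts. Then $z$ satisfies
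  $\one_{i+1}(q)$, $S_i(p,q)$, and $E_{i+1}(p,q)$. So the second
  argument in (B2) is false at $z$, and (B2) is true. As $c_\lz$ is
  false at $z$, the first claim follows.

  Suppose that $\T$ has no tiling, and let $N$ be as in
  Lemma~\ref{lem:ground}. We derive $c_\lz$ from $\Gamma'_\T$. Using
  (B1) once and (B2) $N$ times, we may introduce $q_0,\ldots,q_N$ in
  turn, with the assumptions $\one_n(q_n)$, for $n\leqslant N$, and
  $S_n(q_n,q_{n+1})$ and $E_{n+1}(q_n,q_{n+1})$, for $n<N$. The goal
  remains $c_\lz$. Under these assumptions, $\neg_nq_n$ is equivalent
  to $\neg_nq_{n+2}$ whenever $n+2\leqslant N$.

  Let $(n_0,n_1,n_2,n_3)$ be a close tuple of numbers not exceeding
  $N$. Put $a=\max(n_0,n_2)$ and $b=\max(n_1,n_3)$. From (B3) we get
  $\kappa[q_a,q_b,q_a,q_b]$. In this formula, the argument of sort $i$
  occurs only immediately under $\neg_i$. So replacement of equivalents
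  gives $\kappa[q_{n_0},q_{n_1},q_{n_2},q_{n_3}]$. We thus obtain all
  of $\Theta_N$, and hence $c_\lz$.

  The only instances and eigenvariables in this derivation are the
  variables $q_n$. It therefore remains a derivation in $\Fat$ when
  $\gamma_t$ is substituted for every $c_t$.
\end{proof}

Arguing as in the proof of Theorem~\ref{thr:main}, we obtain the
following.

\begin{theorem}
  \label{thr:two}
  Let $L$ be a set of formulas such that
  $\Fat\subseteq L\subseteq\Ffin$. Then membership in $L$ is
  undecidable for closed formulas with two variables. For $\Fat$ and
  $\Fqf$, this problem is $\Sigma^0_1$-complete.
\end{theorem}

\begin{corollary}
  \label{cor:qint}
  Let $L$ be a set of first-order formulas that contains
  $\mathbf{QInt}$ and whose members are true in all finite
  constant-domain Kripke models with a greatest world. Then $L$ is
  undecidable in the language with $\to$, $\forall$, two individual
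  variables, and one monadic predicate letter.
\end{corollary}

\begin{proof}
  Read $\Psi^\ast_\T$ as a first-order sentence. If $\T$ has no tiling,
  this sentence is in $\mathbf{QInt}$. If $\T$ has a periodic tiling
  $f$, take the finite frame $\fr_f^+$, with the set of its upward
  closed subsets as the constant domain, and let $P$ be true of $U$ at
  $w$ when $w\in U$. By Lemma~\ref{lem:two}, the sentence is false at
  $z$. As in~\cite{RS19}, add a greatest world at which $P$ is true of
  every element. All formulas of our language are true there, so truth
  at the other worlds is unaffected. Now apply~\cite{GK72}.
\end{proof}

In particular, Corollary~\ref{cor:qint} covers all logics between
$\mathbf{QInt}$ and the logic $\mathbf{QKC}$ of the weak excluded
middle, with or without the axiom of constant domains.

\subsection{Decidability with one variable}

Let $L$ be $\Fat$ or $\Fqf$; an instance is \emph{permitted} if $L$
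allows it. We describe a procedure for deciding whether $\Phi\in L$,
where $p$ is the only bound variable of $\Phi$. Renaming if necessary,
we assume that $p$ is not free in $\Phi$. The idea is that only a
bounded number of eigenvariables matter at any one time.

Let $Q$ be a finite non-empty set of variables that contains the free
variables of $\Phi$ and does not contain $p$. Let $\C$ be the set of
subformulas of $\Phi$ that begin with a quantifier. For a set $X$ of
variables with $Q\subseteq X$ and $p\notin X$, let $\Lang(X)$ be the
set of formulas built from $X\cup\C$ by $\to$. Each $c\in\C$ has the
form $\forall p\,\vp_c(p)$, where
\[
  \vp_c(p)=\theta_1(p)\to\cdots\to\theta_k(p)\to g_c(p)
  \quad\mbox{and}\quad g_c(p)\in\{p\}\cup Q\cup\C .
\]
We write $\Theta_c(p)$ for $\{\theta_1(p),\ldots,\theta_k(p)\}$. If $A$
is a quantifier-free formula over $X$, then $\vp_c(A)\in\Lang(X)$.

Take new variables $s_c$, for $c\in\C$, and $t_1,t_2,t_3$. Let $Y$
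consist of these variables and those of $Q$. Let $\Th$ be the least
subset of $\Lang(Y)$ such that
\begin{itemize}
\item[(T1)] $\Th$ contains the formulas provable by the rules for
  $\to$, with the members of $\C$ treated as atoms, and is closed under
  modus ponens;
\item[(T2)] $c\to\vp_c(A)\in\Th$, for every $c\in\C$ and every
  permitted instance $A$ over $Y$;
\item[(T3)] if $B_1\to\cdots\to B_k\to\vp_c(v)\in\Th$, where
  $k\geqslant0$ and the variable $v\in Y-Q$ does not occur in
  $B_1,\ldots,B_k$, then $B_1\to\cdots\to B_k\to c\in\Th$.
\end{itemize}

\begin{lemma}
  \label{lem:Th}
  $\Th\subseteq L$, and membership in $\Th$ is decidable, uniformly in
  $\Phi$.
\end{lemma}

\begin{proof}
  The inclusion is clear. By Diego's theorem~\cite{Diego66}, there are
  only finitely many implicational formulas in finitely many given
  atoms, up to intuitionistic equivalence. Representatives can be
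  computed by closing under $\to$ and using the decidability of
  intuitionistic propositional logic. Apply this to the sets of atoms
  $Y\cup\C$, $Y$, and $(Y-\{v\})\cup\C$. By (T1), $\Th$ is a union of
  equivalence classes. In (T2) and (T3), it suffices to let $A$ and the
  $B_j$ be representatives, without repetitions among the $B_j$. So
  $\Th$ is obtained by closing a finite set of classes under finitely
  many computable rule instances.
\end{proof}

Write $\Gamma\rhd A$ if $B_1\to\cdots\to B_k\to A\in\Th$, for some
$k\geqslant0$ and $B_1,\ldots,B_k\in\Gamma$. By (T1), this relation is
transitive and satisfies the deduction theorem. Let
$Q\subseteq X\subseteq Y$. A set $\Gamma\subseteq\Lang(X)$ is
\emph{$X$-closed} if it contains every $A\in\Lang(X)$ with
$\Gamma\rhd A$. There are finitely many such sets. If $\Gamma$ is
maximal among the $X$-closed sets omitting a formula $A\in\Lang(X)$,
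then
\begin{equation}
  \label{eq:max}
  B\in\Gamma \mbox{ or } B\to A\in\Gamma,
  \quad\mbox{for every } B\in\Lang(X).
\end{equation}
A \emph{state} is a pair $(X,\Gamma)$ such that $\Gamma$ is $X$-closed
and
\begin{itemize}
\item[(S1)] if $s_c\in X$, then $\Theta_c(s_c)\subseteq\Gamma$;
\item[(S2)] if $t_j\in X$, then, for every $c\in\C$, either
  $c\in\Gamma$ or $c\to t_j\in\Gamma$.
\end{itemize}
A state remains a state if $\Gamma$ is replaced by a larger $X$-closed
set. It also remains a state if a variable $v\in X-Q$ is deleted and
$\Gamma$ is intersected with $\Lang(X-\{v\})$.

\begin{lemma}
  \label{lem:complete}
  If $\Phi\in L$, then $\Phi\in\Th$.
\end{lemma}

\begin{proof}
  Derivations in $\F$ normalise (see~\cite{SU06}), and reductions keep
  instances permitted. So $\Phi$ has a normal derivation in $L$. We may
  assume that $p$ is not free in it and that its eigenvariables are
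  outside $Q$. Let $V$ be the set of all variables other than $p$. The
  set $\Lang(V)$ contains $\Phi$, the antecedent and the consequent of
  each implication in it, and $\vp_c(A)$ for every $c\in\C$ and every
  permitted $A$ over $V$. In a normal derivation, the major premise of
  an elimination is an assumption or the conclusion of another
  elimination. Hence all formulas of our derivation lie in $\Lang(V)$,
  up to renaming of bound variables.

  We prove the following, by induction, for each sequent
  $\Delta\vdash A$ of the derivation:
  \begin{quote}
    if $(X,\Gamma)$ is a state, $\sigma\colon V\to X$ is the identity
    on $Q$, and $\Delta\sigma\subseteq\Gamma$, then $A\sigma\in\Gamma$.
  \end{quote}
  Note that $\sigma$ does not change the members of $\C$. Assumptions
  are trivial, and the elimination rules are covered by (T1) and (T2).
  For the introduction of $B\to A$, apply the induction hypothesis to
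  the least $X$-closed set containing $\Gamma$ and $B\sigma$, and use
  the deduction theorem.

  It remains to consider the inference of $\Delta\vdash c$ from
  $\Delta\vdash\vp_c(q)$, where $q$ is not free in $\Delta$. Suppose
  that $\Delta\sigma\subseteq\Gamma$ but $c\notin\Gamma$.

  We first arrange that one of $t_1,t_2,t_3$ is outside $X$. Suppose
  all three are in $X$. Enlarge $\Gamma$ to a maximal $X$-closed set
  omitting $c$. By (S2), $c\to t_j\in\Gamma$, for each $j$. By
  (\ref{eq:max}), $t_j\in\Gamma$ or $t_j\to c\in\Gamma$. So each $t_j$
  is either in $\Gamma$ or equivalent to $c$ modulo $\Gamma$. Hence two
  of them, say $t$ and $t'$, are equivalent modulo $\Gamma$. Change the
  value $t$ of $\sigma$ to $t'$ wherever it occurs, and delete $t$ from
  the state. By replacement of equivalents, we still have
  $\Delta\sigma\subseteq\Gamma$, and $c\notin\Gamma$.

  So let $t\in\{t_1,t_2,t_3\}-X$. Put $v=t$ if $g_c(p)=p$, and $v=s_c$
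  otherwise. Let $\sigma'$ send $q$ to $v$ and agree with $\sigma$
  elsewhere. Then $\Delta\sigma'=\Delta\sigma$.

  Suppose that $v\in X$. Then $v=s_c$, and $g=g_c(p)$ belongs to
  $Q\cup\C$. By the induction hypothesis for $\sigma'$, we have
  $\vp_c(s_c)\in\Gamma$. So, by (S1), $g\in\Gamma$. But
  $g\to\vp_c(t)\in\Th$, by (T1), and hence $g\to c\in\Th$, by (T3).
  Thus $c\in\Gamma$, a contradiction.

  Suppose that $v\notin X$. Since $c\notin\Gamma$, (T3) shows that
  $\Gamma\rhd\vp_c(v)$ fails. So $\Gamma\cup\Theta_c(v)$ extends to a
  maximal $(X\cup\{v\})$-closed set $\Gamma'$ omitting $g_c(v)$. The
  pair $(X\cup\{v\},\Gamma')$ is a state. Indeed, if $v=s_c$, then (S1)
  holds for $v$ by construction; and if $v=t$, then $g_c(v)=t$, so (S2)
  holds for $v$ by (\ref{eq:max}). By the induction hypothesis for
  $\sigma'$, we have $\vp_c(v)\in\Gamma'$. Hence $g_c(v)\in\Gamma'$,
  again a contradiction.

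  This completes the induction. Applying the claim to $\vdash\Phi$ and
  the state $(Q,\Th\cap\Lang(Q))$, we obtain $\Phi\in\Th$.
\end{proof}

Lemmas~\ref{lem:Th} and~\ref{lem:complete} give the following.

\begin{theorem}
  \label{thr:dec}
  Membership in $\Fqf$ and membership in $\Fat$ are decidable for
  formulas with a single bound variable and any number of free
  variables.
\end{theorem}

For $\Fat$, this also follows from the decidability of the one-variable
fragment of $\mathbf{QInt}$.

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thr:main}(a) leaves nothing to remove from the language.
There are no formulas without variables. Without $\forall$, we are in
propositional logic, and without $\to$, nothing is provable. Nor can
the restrictions in (a) and (b) be combined. By Diego's theorem and
induction on $n$, there are only finitely many closed one-variable
formulas of quantifier depth at most $n$, up to equivalence, and every
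such formula can be effectively brought to one of finitely many
equivalent forms. So each of these classes is decidable.

Both classes of Theorem~\ref{thr:main} fall under
Theorem~\ref{thr:dec}. Thus the same formulas are decidable under
predicative instantiation and undecidable under impredicative
instantiation. In our proof, the essential uses of impredicativity are
the instantiation of (A4) with $\chi_{n+1}$ and that of (A2) with
$\lambda_n$.

Several questions remain. We have not determined the complexity of the
problems in Theorem~\ref{thr:dec}; our procedure enumerates finite free
implicational algebras and is unlikely to be optimal. That theorem also
says nothing about predicative systems with a primitive disjunction,
where Diego's theorem is not available. Finally, the formulas
$\gamma_t$ depend on frames of unbounded height with two maximal
worlds. It would be interesting to know which second-order intermediate
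logics not contained in $\Ffin$ are undecidable with one variable.

\end{document}
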